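\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\as}{\text{\normalfont !`}}
\newcommand{\dgeq}{\simeq_{\mathrm{dg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Koszul $A_\infty$-algebras without homotopy transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Berglund and B\"orjeson that characterizes formal and coformal spaces by Koszul $A_\infty$-structures and provides small models for their free loop space homology. The minimal Koszul structures are built directly, by killing homology classes, and the small models are compared with Hochschild cochains by filtering by degree. No minimal model theorem or perturbation theory is used.
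\end{abstract}

\maketitle

\section{Introduction}
Priddy's Koszul algebras \cite{Priddy} are those whose bar construction has its homology concentrated in one weight. Berglund and B\"orjeson \cite{BB} imposed the same condition on $A_\infty$-algebras and showed that it detects formality and coformality of spaces. This gave them a way of computing the Chas--Sullivan product \cite{CS}. The purpose of this paper is to simplify the proof of their main theorem.

The algebraic part of the argument is the following statement.

\begin{theorem}\label{thm:algebraic}
Let $A$ be a connected $A_\infty$-algebra over a field. If the dg coalgebra $BA$ is formal, then $A$ is quasi-isomorphic to a minimal Koszul $A_\infty$-algebra. Conversely, if $A$ is quasi-isomorphic to any Koszul $A_\infty$-algebra, then $BA$ is formal.
\end{theorem}

The main theorem, \cite[Theorem 1.2]{BB}, reads as follows. Chains and homology have coefficients in an arbitrary field $\kk$, and there is no finite type hypothesis.

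\begin{theorem}\label{thm:main}
Let $M$ be a simply connected space.
\begin{enumerate}
\item Formality of $M$ over $\kk$ is equivalent to the existence of a minimal Koszul $A_\infty$-algebra structure on $H_*(\Omega M)$ that is quasi-isomorphic to $C_*(\Omega M)$. For every such structure, $H_*(\Omega M)^\as\cong H_*(M)$.
\item Coformality of $M$ over $\kk$ is equivalent to the existence of a minimal Koszul $A_\infty$-coalgebra structure on $H_*(M)$ that is quasi-isomorphic to $C_*(M)$. For every such structure, $H_*(M)^!\cong H_*(\Omega M)$.
\item Given a structure as in (1) or (2), let $\kappa\colon H_*(M)\to H_*(\Omega M)$ be its canonical twisting morphism. Then the $A_\infty$-algebra $\Hom^\kappa(H_*(M),H_*(\Omega M))$ is quasi-isomorphic to the Hochschild cochain algebra of $C_*(\Omega M)$.
\item If in addition $M$ is a closed $d$-manifold, then $H_{*+d}(LM)$, with the loop product, is isomorphic to the graded algebra $H_*\Hom^\kappa(H_*(M),H_*(\Omega M))$.
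\end{enumerate}
\end{theorem}

The proof in \cite{BB} starts from a large Koszul model, shrinks it with the homotopy transfer theorem, and inspects the transfer formulas to recover the weights. For (3) it applies the perturbation lemma and then a spectral sequence. Two observations remove these steps.

First, the differentials preserve \emph{degree minus weight}. We can therefore build the required structure by killing homology, one value of this grading at a time. The result is Koszul by construction. It is minimal because each new generator is attached to words in earlier generators, and for grading reasons these words have at least two letters. Second, in both the formal and the coformal case the cochains in (3) take values in $H_*(\Omega M)$, which is connected and has no differential. If we filter by the degree of the values, the twisting disappears from the graded quotients.

We quote two theorems from topology, both also quoted in \cite{BB}: Adams' cobar theorem and, for (4) only, the Hochschild description of the loop product. Beyond the definitions and the bar--cobar adjunction, all the algebra is proved here.

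The techniques have classical sources. Killing cycles goes back to Tate \cite{Tate}, and our construction is a noncommutative form of the bigraded model of Halperin and Stasheff \cite{HS}. The relation of that model to Koszul weights is remarked on in \cite{BB}, and Briggs and G\'elinas \cite{BG} read $A_\infty$-structures off minimal Tate resolutions. Twisting of morphisms, and its behaviour under filtrations, is standard \cite{CL,Dolgushev}. More general small models for Hochschild cochains are due to Negron \cite{Negron} in the dg case, and to Herscovich \cite{Herscovich} and Briggs and G\'elinas \cite{BG} in the two $A_\infty$ cases. For the rational analogue of (1) and (2), see \cite{BS}. What we offer is a short route to Theorem \ref{thm:main}, not a new statement.

Theorem \ref{thm:algebraic} appears as \cite[Theorem 1.1]{BB} without the word `connected'. In that generality it needs a correction, which we state and prove in \S\ref{sec:general}. The main theorem does not depend on that section.

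\section{Koszul $A_\infty$-algebras}
We use homological $\mathbb Z$-gradings and the Koszul sign rule. Algebras $A=\kk\oplus\bar A$ are augmented, coalgebras $C=\kk\oplus\bar C$ are coaugmented, (co)units are strict, and morphisms respect these decompositions. The one homological tool we need is the following familiar fact.

\begin{lemma}\label{lem:filtration}
A filtered chain map that is a quasi-isomorphism on the graded quotients is a quasi-isomorphism, provided the filtrations are increasing, exhaustive and bounded below, or decreasing and complete with $F^0$ the whole complex.
\end{lemma}

\begin{proof}
The cone has acyclic graded quotients. So any cycle in the cone can be moved into the next smaller filtration step by subtracting a boundary from the current step. On repetition, this process terminates in the first case and converges in the second.
\end{proof}

An \emph{$A_\infty$-algebra} $A$ is given by its bar construction $BA=(T^c(s\bar A),b)$, where $b$ is a square-zero coderivation of degree $-1$ with components
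$$b_n=-s\,m_n\,(s^{-1})^{\otimes n}\colon (s\bar A)^{\otimes n}\to s\bar A,\qquad n\geq1.$$
A morphism $A\to A'$ is a dg coalgebra map $f\colon BA\to BA'$. It is a \emph{quasi-isomorphism} if its linear component $f_1$ is one. We call $A$ \emph{minimal} if $b_1=0$, and \emph{connected} if $\bar A$ lies in degrees $\geq1$.

A \emph{weight grading} is a second grading of $\bar A$ for which $b$ has weight $-1$, where $s$ is given weight $1$. Equivalently, $m_n$ has weight $n-2$. We write $X(k)$ for the weight $k$ part of $X$.

\begin{definition}[\cite{BB}]
An $A_\infty$-algebra $A$ is \emph{Koszul} if it has a weight grading such that $\bar A$ lies in negative weights and $H_*(BA)$ lies in weight $0$. The cycles in $BA(0)$ form the \emph{Koszul dual coalgebra} $A^\as$, and the inclusion $A^\as\to BA$ is a quasi-isomorphism.
\end{definition}

\subsection{Koszul $A_\infty$-coalgebras}
An \emph{$A_\infty$-coalgebra} $C$ is given by maps
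$$\delta_n=-(s^{-1})^{\otimes n}\Delta_n\, s\colon s^{-1}\bar C\to(s^{-1}\bar C)^{\otimes n},\qquad n\geq 1,$$
of degree $-1$ that define a square-zero derivation $\delta$ of $\Omega C=\prod_{n\geq0}(s^{-1}\bar C)^{\otimes n}$. Morphisms are continuous maps of augmented dg algebras $\Omega C\to\Omega C'$. Quasi-isomorphisms and minimality are again defined by the linear components. We call $C$ \emph{simply connected} if $\bar C$ lies in degrees $\geq2$. In that case the product is a direct sum and $\Omega C$ is the ordinary cobar construction. Taking the product in general lets us allow arbitrary coalgebras as intermediate terms of zigzags.

\begin{definition}[\cite{BB}]
A simply connected $A_\infty$-coalgebra $C$ is \emph{Koszul} if $\bar C$ has a grading by positive weights such that $\delta$ has weight $-1$ and $H_*(\Omega C)$ lies in weight $0$. The \emph{Koszul dual algebra} is $C^!=\Omega C(0)/\delta\,\Omega C(1)$, and the projection $\Omega C\to C^!$ is a quasi-isomorphism.
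\end{definition}

We write $\simeq$ for a zigzag of quasi-isomorphisms, and $\dgeq$ for one that consists of strict maps of dg algebras or of dg coalgebras. A dg (co)algebra $X$ is \emph{formal} if $X\dgeq H_*(X)$. Filtering by word length and using the K\"unneth formula, we see from Lemma \ref{lem:filtration} that $B$ and $\Omega$ preserve quasi-isomorphisms:
\begin{equation}\label{eq:preserve}
A\simeq A'\ \Longrightarrow\ BA\dgeq BA',\qquad\qquad C\simeq C'\ \Longrightarrow\ \Omega C\dgeq\Omega C'.
\end{equation}

The next lemma is the classical bar--cobar resolution; see \cite[Chapter 1]{LH} and \cite[Chapter 2]{LV}.

\begin{lemma}\label{lem:barcobar}
Let $A$ be a connected $A_\infty$-algebra and $C$ a simply connected $A_\infty$-coalgebra. The unit $BA\to B\Omega BA$ and the counit $\Omega B\Omega C\to\Omega C$ of the bar--cobar adjunction define quasi-isomorphisms
$$A\to\Omega BA,\qquad B\Omega C\to C.$$
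If $C$ is a dg coalgebra, then $C\dgeq B\Omega C$.
\end{lemma}

\begin{proof}
The augmentation ideal of $\Omega BA$ is spanned by words in letters from $V=s\bar A$, divided into blocks. The words with $n$ letters span
$$s^{-1}V\otimes I\otimes V\otimes\cdots\otimes I\otimes V,$$
where each two-dimensional factor $I$ records whether a gap separates two blocks. The part of the differential that preserves $n$ applies $b_1$ to a letter or splits a block. This is the tensor product differential when $I$ is the acyclic complex $\kk\to\kk$, so it has no homology for $n\geq2$. The rest of the differential lowers $n$. By Lemma \ref{lem:filtration}, the inclusion of the one-letter words is a quasi-isomorphism, and this inclusion is the linear component of the unit.

In $B\Omega C$ the letters come from $s^{-1}\bar C$, the differential of $I$ merges two blocks, and the terms $\delta_{\geq2}$ raise $n$. The filtration is finite in each degree. So the projection onto the one-letter words, which is the linear component of the counit, is a quasi-isomorphism. If $C$ is a dg coalgebra, the unit $C\to B\Omega C$ is a dg coalgebra map and a section of this projection.
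\end{proof}

\subsection{Construction of minimal Koszul structures}

\begin{proposition}\label{prop:construction}\leavevmode
\begin{enumerate}
\item Every connected graded algebra $U$ is the Koszul dual of a simply connected minimal Koszul $A_\infty$-coalgebra.
\item Every simply connected graded coalgebra $H$ is the Koszul dual of a connected minimal Koszul $A_\infty$-algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $U$ and $H$ in weight $0$, and call degree minus weight the \emph{level}. It is additive in tensor products, and it is preserved by $s$ and by all the differentials below. All choices will be homogeneous in degree and weight.

We construct $V=V^1\oplus V^2\oplus\cdots$ inductively, with $V^n$ of level $n$. Adjoining $V^n$ to the tensor (co)algebra on $V^{<n}$ changes nothing in levels below $n$, and in level $n$ it adds only the summand $V^n$. The other words of level $n$ have at least two letters.

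(1) Suppose that we have $V^{<n}$ in weights $\geq0$, a differential $\delta$ on $T(V^{<n})$, and a dg algebra map $\varphi$ from it to $U$. Let $K$ be the level $n$ part of the complex
$$\cdots\xrightarrow{\ \delta\ }T(V^{<n})(1)\xrightarrow{\ \delta\ }T(V^{<n})(0)\xrightarrow{\ s^{-1}\varphi\ }s^{-1}U\to0.$$
Choose a space of cycles $Z\subseteq K$ that maps isomorphically to $H_*(K)$, and put $V^n=sZ$. Define $\delta$ and $\varphi$ on $V^n$ by requiring the differential of this complex to send $sz$ to $z$. As $z$ is a cycle, $\delta^2=0$ and $\varphi\delta=0$ hold on the new generators, hence everywhere. The level $n$ part has become $K\oplus sZ$, which is acyclic. The space $V^n$ has weights $\geq0$, and therefore degrees $\geq n$. Since $\delta V^n\subseteq T(V^{<n})$, the differential has no linear term.

In the end $\varphi\colon(T(V),\delta)\to U$ is a quasi-isomorphism. Thus $C=\kk\oplus sV$, with $\Omega C=(T(V),\delta)$, is as required.

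(2) Suppose that we have $V^{<n}$ in weights $\leq0$ and degrees $\geq2$, a differential $b$ on $T^c(V^{<n})$, and a dg coalgebra map $\varphi$ from $H$ to it. Let $(K,d)$ be the level $n$ part of the complex
$$0\to sH\xrightarrow{\ \varphi s^{-1}\ }T^c(V^{<n})(0)\xrightarrow{\ b\ }T^c(V^{<n})(-1)\xrightarrow{\ b\ }\cdots.$$
Choose a chain map $\rho\colon K\to H_*(K)$ that induces the identity on homology, and put $V^n=s^{-1}H_*(K)$. Define the components of $b$ and $\varphi$ with values in $V^n$ by requiring the differential on the new level $n$ part $K\oplus V^n$ to be
$$(x,v)\mapsto(dx,\,s^{-1}\rho x).$$
This squares to zero and has no homology. The identities $b^2=0$ and $b\varphi=0$ can be checked after projecting to the cogenerators, so they hold in all levels. We have $bV^n=0$, so the differential has no linear term. The space $V^n$ has weights $\leq0$. It has degrees $\geq2$, because $s\bar H$ lies in degrees $\geq3$ and words with at least two letters lie in degrees $\geq4$.

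In the end $\varphi\colon H\to(T^c(V),b)$ is a quasi-isomorphism. Thus $A=\kk\oplus s^{-1}V$, with $BA=(T^c(V),b)$, is as required.
\end{proof}

\begin{example}
For $H=H_*(\mathbb C\mathrm P^n)$, the first cogenerator is an element $u$ of level $2$. Nothing more is added until level $2n+2$, where the word $[u|\cdots|u]$ with $n+1$ letters must be killed by a cogenerator $v$. With $\alpha=s^{-1}u$ and $\beta=s^{-1}v$, this is the operation $m_{n+1}(\alpha,\dots,\alpha)=\pm\beta$ used in \cite[\S4.2]{BB}.
\end{example}

We can now prove Theorem \ref{thm:algebraic} together with its dual.

\begin{theorem}\label{thm:koszul}\leavevmode
\begin{enumerate}
\item For a connected $A_\infty$-algebra $A$, the bar construction $BA$ is formal if and only if $A\simeq A'$ for some Koszul $A'$. In that case $A'^{\,\as}\cong H_*(BA)$, and $A'$ may be chosen minimal.
\item For a simply connected $A_\infty$-coalgebra $C$, the cobar construction $\Omega C$ is formal if and only if $C\simeq C'$ for some simply connected Koszul $C'$. In that case $C'^{\,!}\cong H_*(\Omega C)$, and $C'$ may be chosen minimal.
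\end{enumerate}
\end{theorem}

\begin{proof}
If $A\simeq A'$ with $A'$ Koszul, then $BA\dgeq BA'\dgeq A'^{\,\as}$ by \eqref{eq:preserve}. Hence $BA$ is formal with homology $A'^{\,\as}$. Conversely, suppose that $BA$ is formal, and let $A'$ be the algebra that Proposition \ref{prop:construction} produces from $H_*(BA)$. Then $BA\simeq BA'$, so Lemma \ref{lem:barcobar} and \eqref{eq:preserve} give
$$A\simeq\Omega BA\simeq\Omega BA'\simeq A'.$$
In the same way, $C\simeq C'$ with $C'$ Koszul gives $\Omega C\dgeq\Omega C'\dgeq C'^{\,!}$. If $\Omega C$ is formal and $C'$ is produced from $H_*(\Omega C)$, then $C\simeq B\Omega C\simeq B\Omega C'\simeq C'$.
\end{proof}

\subsection{Applications to topological spaces}
A based space $M$ is \emph{formal} if the dg coalgebra $C_*(M)$ is formal. It is \emph{coformal} if the dg algebra $C_*(\Omega M)$ of chains on its Moore loop space is formal.

\begin{theorem}[Adams \cite{Adams}; see also \cite{FHT}]
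Let $M$ be simply connected, and let $D$ be the normalized chains on the singular simplices of $M$ whose $1$-skeleton maps to the base point. Then $D$ is a simply connected dg coalgebra with $D\dgeq C_*(M)$ and $\Omega D\dgeq C_*(\Omega M)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
By Lemma \ref{lem:barcobar}, $B\Omega D\dgeq C_*(M)$. So $M$ is formal exactly when $B\Omega D$ is formal, and coformal exactly when $\Omega D$ is formal. Apply Theorem \ref{thm:koszul} to $A=\Omega D$ and to $C=D$. A minimal $A'$ or $C'$ equals its own homology, so the zigzag identifies it with $H_*(\Omega M)$ or $H_*(M)$, respectively.
\end{proof}

\section{Hochschild cohomology}

\subsection{Twisted convolution algebras}
The convolution $A_\infty$-algebra $E=\Hom(C,A)$ is defined for two types of pairs. We describe it on $sE$, where the signs are simplest. In both cases $b_1^E$ is the differential of the Hom complex. The structure maps and morphisms of $A$ and $C$ are extended over the (co)units by strict (co)unitality.

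\begin{enumerate}
\item[(a)] Let $C$ be a conilpotent dg coalgebra, with iterated coproducts $\Delta^{(n)}$, and let $A$ be an $A_\infty$-algebra. On $sE=\Hom(C,sA)$ put
$$b_n^E(x_1,\dots,x_n)=b_n\,(x_1\otimes\cdots\otimes x_n)\,\Delta^{(n)},\qquad n\geq2.$$
A morphism $f\colon A\to A'$ induces a morphism of convolution algebras with components $f_n(x_1\otimes\cdots\otimes x_n)\Delta^{(n)}$.
\item[(b)] Let $C$ be a simply connected $A_\infty$-coalgebra, and let $A$ be a dg algebra with iterated products $m^{(n)}$. On $sE=\Hom(s^{-1}C,A)$ put
$$b_n^E(x_1,\dots,x_n)=-(-1)^{\sum|x_i|}\,m^{(n)}(x_1\otimes\cdots\otimes x_n)\,\delta_n,\qquad n\geq2.$$
A morphism $g\colon C'\to C$ induces a morphism of convolution algebras with components $m^{(n)}(x_1\otimes\cdots\otimes x_n)g_n$.
\end{enumerate}
By (co)associativity, the identities required here are those of $b,f$ or of $\delta,g$, composed with $x_1\otimes\cdots\otimes x_n$. A strict map in the other variable induces a strict morphism. When a pair is of both types, both definitions give the usual convolution dg algebra.

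A \emph{twisting morphism} is a map $\tau\colon\bar C\to\bar A$ of degree $-1$ which, viewed as a degree $0$ element of $sE$, satisfies $\sum_nb_n^E(\tau,\dots,\tau)=0$. Twisting morphisms correspond to dg coalgebra maps $C\to BA$ in type (a), and to dg algebra maps $\Omega C\to A$ in type (b). The identity of $BA$ gives the universal twisting morphism $\pi$. The maps $A^\as\to BA$ and $\Omega C\to C^!$ give the canonical ones, both denoted $\kappa$.

An induced morphism $F$ takes $\tau$ to $\tau'=\sum_nF_n(\tau,\dots,\tau)$. In terms of the corresponding (co)algebra maps, this is just composition. Put
$$F^\tau_n(x_1,\dots,x_n)=\sum_{i_0,\dots,i_n\geq0}F_{n+i_0+\cdots+i_n}(\tau^{\otimes i_0},x_1,\tau^{\otimes i_1},\dots,x_n,\tau^{\otimes i_n}),$$
and define $b^\tau_n$ from $b^E$ by the same formula. These sums are finite on each element of the coalgebra, by conilpotence in type (a) and for degree reasons in type (b).

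\begin{lemma}
The maps $b^\tau_n$ define an $A_\infty$-algebra $\Hom^\tau(C,A)$, and $F^\tau$ is an $A_\infty$-morphism from it to the target of $F$ twisted by $\tau'$.
\end{lemma}

\begin{proof}
Write $b$ and $b'$ for the operations of the source and target of $F$. Sum the identity
$$\sum\pm F(\dots,b(\dots),\dots)=\sum b'(F(\dots),\dots,F(\dots))$$
over all ways of inserting copies of $\tau$ into $x_1,\dots,x_n$. No new signs occur, since $\tau$ has degree $0$. On the left, the terms in which $b$ receives only copies of $\tau$ add up to zero. On the right, the factors $F$ that receive only copies of $\tau$ add up to $\tau'$. What remains is the morphism identity for $F^\tau$. The same summation applied to $\sum\pm b(\dots,b(\dots),\dots)=0$ gives the identities for $b^\tau$.
\end{proof}

The \emph{Hochschild cochain algebra} of $A$ is $C^*(A,A)=\Hom^\pi(BA,A)$. For a dg algebra, this is the normalized Hochschild complex with the cup product.

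\subsection{Comparison with Hochschild cochains}

\begin{lemma}\label{lem:comparison}\leavevmode
\begin{enumerate}
\item Let $U$ be a connected minimal $A_\infty$-algebra. If $F\colon\Hom(C,U)\to\Hom(C',U)$ is induced by a quasi-isomorphism $C'\to C$, in type (a) or (b), then $F^\tau$ is a quasi-isomorphism for every twisting morphism $\tau$.
\item If $A\simeq A'$, then $C^*(A,A)\simeq C^*(A',A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we give a complete decreasing filtration that is raised by every term of $b_1^\tau$ and $F_1^\tau$ containing $\tau$. The graded quotients are then untwisted, and Lemma \ref{lem:filtration} applies.

(1) Filter by the maps with values in $U_{\geq p}$. Terms containing $\tau$ raise $p$, because $\tau$ has values in $U_{\geq1}$ and $m_n$ has degree $n-2\geq0$ for $n\geq2$. On the graded quotients, $F_1^\tau$ is the map $\Hom(C,U_p)\to\Hom(C',U_p)$ induced by the linear component of $C'\to C$. This is a quasi-isomorphism, as $\kk$ is a field.

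(2) A quasi-isomorphism $f\colon A\to A'$ induces morphisms
$$\Hom^\pi(BA,A)\longrightarrow\Hom^{\pi f}(BA,A')\longleftarrow\Hom^\pi(BA',A').$$
Filter by the maps that vanish on words of length $<p$. Terms containing a twisting morphism raise $p$, because twisting morphisms vanish on the empty word. On the graded quotients we get the maps
$$\Hom((s\bar A)^{\otimes p},A)\longrightarrow\Hom((s\bar A)^{\otimes p},A')\longleftarrow\Hom((s\bar A')^{\otimes p},A')$$
induced by $f_1$, and these are quasi-isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Write $H=H_*(M)$ and $U=H_*(\Omega M)$. In the formal case $U$ carries the given $A_\infty$-structure, and in the coformal case it is the Pontryagin algebra. Either way, $U$ is connected, minimal and quasi-isomorphic to $C_*(\Omega M)$. By Lemma \ref{lem:comparison}(2), it suffices to show that $\Hom^\kappa(H,U)\simeq C^*(U,U)$.

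In the formal case, the quasi-isomorphism $H=U^\as\to BU$ pulls $\pi$ back to $\kappa$, so Lemma \ref{lem:comparison}(1) applies directly.

In the coformal case, let $\varphi\colon\Omega H\to H^!=U$ be the projection. Lemma \ref{lem:barcobar} and \eqref{eq:preserve} give quasi-isomorphisms
$$H\longleftarrow B\Omega H\xrightarrow{\ B\varphi\ }BU.$$
By naturality of the counit, $\kappa$ and $\pi$ pull back to the same twisting morphism $\tau\colon B\Omega H\to U$. So Lemma \ref{lem:comparison}(1) gives quasi-isomorphisms
\[
\Hom^\kappa(H,U)\longrightarrow\Hom^\tau(B\Omega H,U)\longleftarrow C^*(U,U).\qedhere
\]
\end{proof}

\section{Applications to free loop space homology}
The link with the loop product is the following known result.

\begin{theorem}[Malm \cite{Malm}; see also \cite{CJ,FMT}]\label{thm:loop}
For a closed, connected, oriented smooth $d$-manifold $M$, there is an isomorphism of graded algebras
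$$H_{*+d}(LM)\cong H_*\,C^*(C_*(\Omega M),C_*(\Omega M))$$
that takes the loop product to the cup product.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
A simply connected manifold is orientable, and a quasi-isomorphism of $A_\infty$-algebras induces an isomorphism of homology algebras. Now combine part (3) with Theorem \ref{thm:loop}.
\end{proof}

\section{Algebras that are not connected}\label{sec:general}
Theorem \ref{thm:algebraic} fails if connectedness is simply omitted. The standard example of an acyclic bar construction shows this. Let $\bar A=\kk e$ with $e^2=e$. Then $\kk\to BA$ is a quasi-isomorphism, so $BA$ is formal. But the reduced homology of a Koszul $A_\infty$-algebra is an algebra in negative weights, and so it has no nonzero idempotent.

The remedy is to use the weak equivalences of \cite{LH}. Write $\Omega'$ for the cobar construction formed with direct sums. A map of conilpotent dg coalgebras is a \emph{weak equivalence} if $\Omega'$ takes it to a quasi-isomorphism. For completeness we prove the resulting form of \cite[Theorem 1.1]{BB}. The first part of the proof follows \cite{BB}, and the second is the classical elimination of contractible pairs (compare \cite[Chapter 1]{LH}).

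\begin{theorem}
An arbitrary $A_\infty$-algebra $A$ over $\kk$ is quasi-isomorphic to a Koszul one if and only if $BA$ is joined to its homology by weak equivalences. Every Koszul $A_\infty$-algebra has a minimal Koszul model.
\end{theorem}

\begin{proof}
The first half of the proof of Lemma \ref{lem:barcobar} shows that the natural morphism $A\to\Omega'BA$ is always a quasi-isomorphism. Hence $B$ takes quasi-isomorphisms to weak equivalences. If $A$ is Koszul, then $A^\as\to BA$ is a weak equivalence, because the word length filtrations of the cobar constructions are finite in each weight. This proves one direction.

Conversely, if $BA$ is weakly equivalent to a graded coalgebra $H$, then $A\simeq\Omega'H$. Put $H$ in weight $0$. Then $\Omega'H$ is Koszul provided $H\to B\Omega'H$ is a quasi-isomorphism. The coradical filtration reduces this claim to the case where $\bar H$ has an additional positive grading. In each such grade the number of letters is bounded, so the second half of the proof of Lemma \ref{lem:barcobar} applies.

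Finally, let $A$ be Koszul. Choose a bigraded splitting $s\bar A=X\oplus W\oplus b_1W$, where $b_1X=0$ and $b_1$ is injective on $W$. Let $p$ and $q$ be the projections of $BA$ onto $X$ and $b_1W$, and put $r=b_1^{-1}qb\colon BA\to W$. The map $p+r+q$ is the identity on $s\bar A$, so it extends to a bigraded coalgebra automorphism $\theta$ of $T^c(s\bar A)$. We have $rb=0$ and $qb=b_1r$, and $r$ vanishes on $\theta^{-1}T^c(X)$. Therefore the components of $\theta b\theta^{-1}$ take $T^c(X)$ into $X$. They define a minimal $A_\infty$-algebra $\kk\oplus s^{-1}X$, and $\theta^{-1}$ is a weight-preserving quasi-isomorphism from it to $A$. It is Koszul because $A$ is.
\end{proof}

\end{document}
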